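\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}[1]{\mathbb{P}\left[{#1}\right]}
\newcommand{\e}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\geo}{\operatorname{Geo}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{A Short Route to the Height of Random-Surfer Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Mehrabian and Wormald on the height of the random-surfer tree, in the sharp form due to Banerjee, Bhamidi and Huang. It consists of two moment recursions, and uses neither branching processes nor large deviation theorems. It also determines the diameter asymptotically for every value of the parameter, and improves the upper bounds for the diameters of the associated Webgraph models.
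\end{abstract}

\section{Introduction}

A model of the Web should produce graphs in which any two pages are joined by a short path. Two models in which new links depend on the global structure of the graph are the \emph{PageRank-based selection model} of Pandurangan, Raghavan and Upfal~\cite{PRU} and the \emph{random-surfer model} of Blum, Chan and Rwebangira~\cite{BCR}. In the former, links favour pages of high PageRank. In the latter, each link points to the end of a random walk whose length is geometric with parameter $p$. Chebolu and Melsted~\cite{CM} showed that the second model is a special case of the first.

Mehrabian and Wormald~\cite{MW} proved in 2014 that both models have diameter $O(\log n)$, and Mehrabian~\cite{M} gave a shorter proof of this. The main theorem of~\cite{MW} concerns the case of one link per page, where the graph is a tree. It places the height between $(c_L-o(1))\log n$ and $(c_U+o(1))\log n$, for explicit constants that agree when $p\ge p_0\approx0.206$. The proof embeds the tree in continuous time and adapts the large deviation method of Broutin and Devroye~\cite{BD}.

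The closest later work is that of Banerjee, Bhamidi and Huang \cite[Theorem~3.12 and Remark~7]{BBH}. They found the asymptotic height for a broad class of walk lengths, which closed the gap and revealed a phase transition at $p_0$. They also work in continuous time, and relate the height to the extreme particles of branching random walks.

Here we prove directly that the height is asymptotic to $c_U\log n$, and the diameter to $2c_U\log n$, for all $p\in(0,1)$. The statement about the height is known from~\cite{BBH}, and our contribution is its proof. We are not aware of an earlier determination of the diameter for $p<p_0$. All results hold \emph{asymptotically almost surely (a.a.s.)}, that is, with probability tending to $1$ as the number $n$ of vertices grows.

\subsection{Approach and outline}

The sum of $e^{\theta\cdot\mathrm{depth}}$ over all vertices changes by one term at each step, so its mean is easy to bound. Markov's inequality then gives every upper bound in the paper.

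For the lower bound we give weight zero to the first $n^{1-a}$ or so vertices, and measure progress only from then on. With this many starting points, the exponential sum of the weights satisfies $\e{Z^q}\sim\e{Z}^q$ for some $q>1$. Vertices of small weight contribute a negligible part of $\e{Z}$, so H\"older's inequality produces a vertex of large weight with probability tending to $1$. The same computation covers both sides of the phase transition. It needs no lower bound on a tail probability, no embedded Galton--Watson process, and no transfer between continuous and discrete time.

Several of the ingredients have a history. The idea of recording depths by signed weights on a uniform recursive tree is from~\cite{MW}. The normalized exponential sum is a version of Biggins' martingale~\cite{B77}. Moments of order between $1$ and $2$ are a classical tool for such martingales~\cite{KP,B92}, as is varying the exponent to locate the dominant terms (see, e.g.,~\cite{BPP}). S\'enizergues~\cite{S} used the Laplace transform of the profile, together with Fourier inversion, to find the height of weighted recursive trees. Our late start is in the spirit of~\cite{BBH}, where the transition is attributed to competition between growth and the accumulation of vertices at the root.

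Section~\ref{sec:def} contains the definitions, the results and the first moment estimate. Section~\ref{sec:graph} treats the Webgraph models. Section~\ref{sec:weights} introduces the weights, and Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds for trees. Section~\ref{sec:conclude} records two extensions. The calculus that identifies the constants is in the appendix.

\section{Definitions and main results}\label{sec:def}

We write $\geo(p)$ for a random variable that equals $k$ with probability $p(1-p)^k$, for $k=0,1,\dots$. Logarithms are natural, and distances ignore the directions of edges.

\begin{definition}[Random-surfer Webgraph~\cite{BCR}]
Fix an integer $d\ge1$ and $p\in(0,1]$. The root $v_0$ carries $d$ loops. The vertices $v_1,\dots,v_{n-1}$ arrive in order, and each sends $d$ edges to earlier vertices, independently. The head of an edge is the endpoint of a simple random walk along out-edges, which starts at a uniformly random earlier vertex and has independent length $\geo(p)$.
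\end{definition}

\begin{theorem}\label{thm:web}
A.a.s.\ the random-surfer Webgraph has diameter at most $8(\log n)/p$.
\end{theorem}

For $d=1$, removing the loop gives the \emph{random-surfer tree}. The \emph{depth} of a vertex is its distance from $v_0$, and the \emph{height} is the largest depth. For $p\in(0,1)$, define $s\in(0,1)$ and $p_0\in(0,1/2)$ by
\begin{equation}\label{eq:sp}
s\log\frac{(1-p)(2-s)}{1-s}=1,\qquad
\log\frac{1-p_0}{p_0}=\frac{1-p_0}{1-2p_0},
\end{equation}
and put
\[
c_L=ps(2-s)e^{1/s},\qquad
c_U=\begin{cases}
c_L&\text{if }p\ge p_0,\\
1\big/\log\frac{1-p}{p}&\text{if }p<p_0.
\end{cases}
\]

\begin{theorem}\label{thm:main}
For all fixed $p\in(0,1)$ and $\eps>0$, a.a.s.\ the height of the random-surfer tree lies between $(c_U-\eps)\log n$ and $(c_U+\eps)\log n$.
\end{theorem}

\begin{theorem}\label{thm:diam}
For all fixed $p\in(0,1)$ and $\eps>0$, a.a.s.\ the diameter of the random-surfer tree lies between $(2c_U-\eps)\log n$ and $(2c_U+\eps)\log n$.
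\end{theorem}

Since $c_L\le c_U$ (Lemma~\ref{lem:const} below), these statements contain Theorems~2 and~3 of~\cite{MW}, whose lower bounds have $c_L$ in place of $c_U$.

\begin{definition}[PageRank-based selection~\cite{PRU}]
Fix $d\ge1$, $p\in(0,1]$ and $\beta\in[0,1]$. Let $Q$ be the transition matrix of simple random walk on a directed graph, and let $\sigma$ be the uniform distribution on its vertices. The \emph{PageRank} of the graph is the distribution $\pi$ satisfying $\pi=p\sigma+(1-p)\pi Q$. The model grows like the random-surfer Webgraph, except that each head is drawn from the distribution $\beta\sigma+(1-\beta)\pi$ of the current graph.
\end{definition}

\begin{theorem}\label{thm:pagerank}
A.a.s.\ the PageRank-based selection model has diameter at most $8(\log n)/p$.
\end{theorem}

The bound in~\cite{MW} for both Webgraph models is $8e^p(\log n)/p$. The bound in~\cite{M}, for a more general model, is $18(\log n)/p$.

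The constants for trees come from the two smooth functions
\begin{equation}\label{eq:m}
m(t)=\e{e^{t(1-\geo(p))}}=\frac{pe^{2t}}{e^t-1+p},\qquad
g(t)=tm'(t)-m(t)\qquad(t\ge0).
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:const}
Let $p\in(0,1)$. The equations~\eqref{eq:sp} determine $s$ and $p_0$ uniquely, and $c_L\le c_U$. There is $\theta>0$ such that $m(\theta)\ge1$, $g(\theta)\ge0$ and
\[
c_U=\frac{m(\theta)}{\theta}=\frac{m'(\theta)}{1+g(\theta)}.
\]
\end{lemma}

The last two expressions will be our upper and lower bounds, respectively. The upper bounds come from the next lemma.

\begin{lemma}\label{lem:upper}
Let $D_0=0$, and suppose that $D_j\le\max\{1,D_{U_j}+Y_j\}$ for $j\ge1$. Here $U_j$ is uniform on $\{0,\dots,j-1\}$, and $U_j$, $Y_j$ and $(D_0,\dots,D_{j-1})$ are independent. If $\theta>0$ and $M\ge1$ satisfy $\e{e^{\theta Y_j}}\le M$ for all $j$, then for every $\eps>0$, a.a.s.\ $\max_{j<n}D_j\le(M/\theta+\eps)\log n$.
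\end{lemma}

\begin{proof}
Let $S_j=\sum_{i<j}\e{e^{\theta D_i}}$, so that $S_1=1$. Bounding the maximum of two exponentials by their sum, we get
\[
S_{j+1}\le\Big(1+\frac Mj\Big)S_j+e^\theta\le\Big(\frac{j+1}{j}\Big)^MS_j+e^\theta .
\]
Dividing by $(j+1)^M$ and summing gives $S_n\le n^M(1+e^\theta\log n)$. By Markov's inequality, the conclusion fails with probability at most $S_n/n^{M+\theta\eps}=o(1)$.
\end{proof}

\section{Upper bound for the Webgraph models}\label{sec:graph}

\begin{proof}[Proof of Theorems~\ref{thm:web} and~\ref{thm:pagerank}]
Iterating the equation for PageRank gives $\pi=\sum_{k\ge0}p(1-p)^k\sigma Q^k$, as observed in~\cite{CM}. So in both models the first edge of $v_j$ can be generated as follows. Choose a uniform earlier vertex $v_{U_j}$ and an independent $G_j$ distributed as $\geo(p)$, and walk either $G_j$ steps or (with probability $\beta$) no steps from $v_{U_j}$.

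Let $D_j$ be the distance from $v_j$ to $v_0$ just after $v_j$ arrives. Distances never increase, so $D_j\le D_{U_j}+1+G_j$, and the final diameter is at most $2\max_{j<n}D_j$. Define $\theta$ by $e^{-\theta}=1-p/2$. Then $\theta>p/2$ and
\[
\e{e^{\theta(1+G_j)}}=\frac{p}{e^{-\theta}-1+p}=2.
\]
Since $2/\theta<4/p$, Lemma~\ref{lem:upper} shows that a.a.s.\ $\max_{j<n}D_j\le4(\log n)/p$.
\end{proof}

\section{Weights on the random-surfer tree}\label{sec:weights}

From now on $d=1$ and $p\in(0,1)$. The vertex $v_j$ chooses a uniform earlier vertex $u_j$ and an independent $G_j$ distributed as $\geo(p)$. Its parent is found by moving $G_j$ steps from $u_j$ towards the root, stopping at the root if it is reached.

Fix an even number $N$ with $2\le N\le n$. Give each of $v_0,\dots,v_{N-1}$ \emph{weight} $W(v_j)=0$, and colour the first half of them red and the second half blue. For $j\ge N$, give $v_j$ the colour of $u_j$ and the weight
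\[
W(v_j)=W(u_j)+1-G_j .
\]
Weights may be negative.

\begin{lemma}\label{lem:path}
The distance between a red vertex $x$ and a blue vertex $y$ is at least $W(x)+W(y)$.
\end{lemma}

\begin{proof}
Let $P(v)$ be the vertex set of the path from $v$ to the root, and let $L(v)=P(v)\setminus\{v_0,\dots,v_{N-1}\}$. For $j<N$ the set $L(v_j)$ is empty. For $j\ge N$ it arises from $L(u_j)$ by deleting at most $G_j$ vertices and adding $v_j$. By induction, $|L(v)|\ge W(v)$, and all vertices of $L(v)$ have the colour of $v$. Hence $L(x)$ and $L(y)$ are disjoint subsets of the symmetric difference of $P(x)$ and $P(y)$, whose size is the distance from $x$ to $y$.
\end{proof}

\section{Lower bounds for the random-surfer tree}\label{sec:lower}

\begin{lemma}\label{lem:lower}
Suppose that $\theta>0$, $a\in(0,1)$ and $b$ satisfy
\[
b<a\,m'(\theta)\qquad\text{and}\qquad a\,g(\theta)<1-a,
\]
and let $N=2\lceil n^{1-a}\rceil$. Then a.a.s.\ some red vertex has weight greater than $b\log n$.
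\end{lemma}

\begin{proof}
By the definition of the derivative, we can fix $\lambda\in(0,\theta)$ and $q\in(1,2)$, close to $\theta$ and $1$ respectively, such that
\begin{equation}\label{eq:choice}
b<a\,\frac{m(\theta)-m(\lambda)}{\theta-\lambda}
\qquad\text{and}\qquad a\gamma<1-a,
\quad\text{where }\gamma=\frac{m(q\theta)-qm(\theta)}{q-1}.
\end{equation}
Take $n$ large enough that $N<n$. Implied constants below do not depend on $j$ or $n$.

\medskip\noindent\textbf{The mean.}
For $t>0$ and $N\le j\le n$, define
\[
Z_j(t)=\sum_{i<j,\ v_i\text{ red}}e^{tW(v_i)},\qquad \mu_j(t)=\e{Z_j(t)}.
\]
The increment $X_j(t)=Z_{j+1}(t)-Z_j(t)$ equals $e^{tW(u_j)}e^{t(1-G_j)}$ if $u_j$ is red, and $0$ otherwise. If $\mathcal F_j$ denotes the history before $v_j$ arrives, then
\begin{equation}\label{eq:step}
\e{X_j(t)\mid\mathcal F_j}=\frac{m(t)}{j}\,Z_j(t).
\end{equation}
Therefore, for each fixed $t$,
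\begin{equation}\label{eq:mean}
\mu_j(t)=\frac N2\prod_{i=N}^{j-1}\Big(1+\frac{m(t)}{i}\Big)=\Theta\big(N(j/N)^{m(t)}\big).
\end{equation}

\medskip\noindent\textbf{The $q$th moment.}
Let $R_j=Z_j(\theta)/\mu_j(\theta)$, so that $R_N=1$ and $\e{R_j}=1$. For $z,x\ge0$ we have
\[
(z+x)^q\le z^q+qz^{q-1}x+x^q,
\]
by integrating $(z+y)^{q-1}\le z^{q-1}+y^{q-1}$ over $y\in[0,x]$. Take $z=Z_j(\theta)$ and $x=X_j(\theta)$, and note that $X_j(\theta)^q=X_j(q\theta)$. Then~\eqref{eq:step} gives
\[
\e{Z_{j+1}(\theta)^q}\le\Big(1+\frac{qm(\theta)}{j}\Big)\e{Z_j(\theta)^q}+\frac{m(q\theta)}{j}\,\mu_j(q\theta).
\]
Divide by $\mu_{j+1}(\theta)^q$, which is at least $(1+qm(\theta)/j)\,\mu_j(\theta)^q$ by Bernoulli's inequality. This yields
\begin{equation}\label{eq:rec}
\e{R_{j+1}^q}\le\e{R_j^q}+\frac{m(q\theta)}{j}\cdot\frac{\mu_j(q\theta)}{\mu_j(\theta)^q}.
\end{equation}
By~\eqref{eq:mean}, the last fraction has order $\big((j/N)^{\gamma}/N\big)^{q-1}$. Since $1\le j/N\le n^a$, we have $(j/N)^\gamma/N\le\max\{1,n^{a\gamma}\}/n^{1-a}$, which is a negative power of $n$ by~\eqref{eq:choice}. Summing~\eqref{eq:rec} over $j$, we obtain, for some $\delta>0$,
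\begin{equation}\label{eq:qth}
\e{R_n^q}\le1+O(n^{-\delta}\log n).
\end{equation}

\medskip\noindent\textbf{A vertex of large weight.}
Let $A$ be the event that some red vertex has weight greater than $b\log n$. If $A$ fails, then $Z_n(\theta)\le n^{b(\theta-\lambda)}Z_n(\lambda)$, term by term. So by~\eqref{eq:mean} and~\eqref{eq:choice},
\[
\e{R_n\one_{A^c}}\le n^{b(\theta-\lambda)}\,\frac{\mu_n(\lambda)}{\mu_n(\theta)}
=O\big(n^{b(\theta-\lambda)-a(m(\theta)-m(\lambda))}\big)=o(1).
\]
H\"older's inequality now gives
\[
1-o(1)=\e{R_n\one_A}\le\e{R_n^q}^{1/q}\,\p{A}^{1-1/q},
\]
and $\p{A}\to1$ follows from~\eqref{eq:qth}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:diam}]
Take $\theta$ from Lemma~\ref{lem:const}, and let $0<b<c_U=m'(\theta)/(1+g(\theta))$. Choose $a$ with
\[
\frac{b}{m'(\theta)}<a<\frac1{1+g(\theta)}.
\]
As $g(\theta)\ge0$, we have $a\in(0,1)$, and Lemma~\ref{lem:lower} applies. By symmetry it applies to the blue vertices too, so a.a.s.\ each colour has a vertex of weight greater than $b\log n$. By Lemma~\ref{lem:path} the diameter then exceeds $2b\log n$, and so the height exceeds $b\log n$.
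\end{proof}

\section{Upper bounds for the random-surfer tree}\label{sec:upper}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:diam}]
Let $D_j$ be the depth of $v_j$, and write $u_j=v_{U_j}$. Then $D_j=\max\{1,D_{U_j}+1-G_j\}$. Apply Lemma~\ref{lem:upper} with $Y_j=1-G_j$, with $\theta$ from Lemma~\ref{lem:const}, and with $M=m(\theta)\ge1$. For every $\eps>0$, a.a.s.\ the height is at most $(c_U+\eps)\log n$, and the diameter is at most twice this.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

Each error probability above is at most a negative power of $n$, and the height and diameter of the growing tree never decrease. The Borel--Cantelli lemma along powers of $2$ therefore shows that, divided by $\log n$, they converge almost surely to $c_U$ and $2c_U$.

For trees, the geometric law was used only to evaluate the constant. Let the walk length be any random variable $G$ with values in $\{0,1,\dots\}$ and $\p{G=0}>0$. Then $m(t)=\e{e^{t(1-G)}}$ is smooth and convex on $(0,\infty)$, so $g$ is nondecreasing. The ratio $m(t)/t$ tends to infinity at $0$ and at $\infty$, so it has a minimizer $\theta_1$, and $g(\theta_1)=0$. Let $\theta$ be the least number in $[\theta_1,\infty)$ with $m(\theta)\ge1$. Then $g(\theta)\ge0$, and either $g(\theta)=0$ or $m(\theta)=1$. In both cases $m(\theta)/\theta=m'(\theta)/(1+g(\theta))$. Thus Theorems~\ref{thm:main} and~\ref{thm:diam} hold with $m(\theta)/\theta$ in place of $c_U$, by the same proofs. For $G=0$ this recovers the height $e\log n$ of the random recursive tree~\cite{P}.

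\section*{Appendix: the constants}

\begin{proof}[Proof of Lemma~\ref{lem:const}]
From~\eqref{eq:m} we compute
\begin{equation}\label{eq:calc}
\frac{m'(t)}{m(t)}=2-\frac{e^t}{e^t-1+p},\qquad
m(t)-1=\frac{(e^t-1)(pe^t-1+p)}{e^t-1+p}.
\end{equation}

The function $g$ is strictly increasing, because $g'(t)=tm''(t)>0$ for $t>0$. Also $g(0)=-1$, and $g(t)>0$ for large $t$ since $m'/m\to1$. So $g$ has a unique zero $\theta_1$, and $\theta_1>1$ since $m'/m<1$. For $s\in(0,1)$, the first identity in~\eqref{eq:calc} shows that
\[
g(1/s)=0\iff 2-s=\frac{e^{1/s}}{e^{1/s}-1+p}\iff(1-s)e^{1/s}=(1-p)(2-s).
\]
Hence $s=1/\theta_1$ is the unique solution of the first equation in~\eqref{eq:sp}, and $m(\theta_1)/\theta_1=ps(2-s)e^{1/s}=c_L$. This is the minimum of $m(t)/t$, whose derivative is $g(t)/t^2$.

Let $\theta_0=\log\frac{1-p}{p}$. By~\eqref{eq:calc}, $m(t)-1$ has the sign of $t-\theta_0$ for $t>0$. If $p\ge1/2$, then $\theta_0\le0<\theta_1$. If $p<1/2$, then $m(\theta_0)=1$, and~\eqref{eq:calc} gives
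\[
1+g(\theta_0)=\theta_0m'(\theta_0)=\frac{1-2p}{1-p}\,\log\frac{1-p}{p}.
\]
Both factors are positive and strictly decreasing in $p$ on $(0,1/2)$, and their product falls from $\infty$ to $0$. So $p_0$ is uniquely determined, and $\theta_0>\theta_1$ exactly when $p<p_0$.

Put $\theta=\max\{\theta_0,\theta_1\}$. Then $m(\theta)/\theta=c_U$ in both ranges of $p$, and in particular $c_U\ge c_L$. Moreover $m(\theta)\ge1$ and $g(\theta)\ge0$, with equality in at least one of these. If $m(\theta)=1$, then $1+g(\theta)=\theta m'(\theta)$. If $g(\theta)=0$, then $m'(\theta)=m(\theta)/\theta$. In either case $m'(\theta)/(1+g(\theta))=m(\theta)/\theta$.
\end{proof}

\end{document}
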